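# Exact Quantum Arithmetic with O(log log m) Global Gates and No Ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel et al. evaluate a product into an $m$-qubit register with $O(m^2)$ global Mølmer–Sørensen (GMS) gates, and a polynomial of degree $d$ with $O(m^d)$. We show that $O(\log\log m)$ GMS gates with programmable couplings suffice for every polynomial of fixed degree in a fixed number of variables. The circuits are exact, use no measurements, and act on no qubits other than the operands and the initially empty target register. They cover unsigned integers, signed integers and floating-point numbers with classical exponents. With $O(m)$ clean ancillas and a barely superlinear number of borrowed ones, the count drops to a constant, and the same holds for the exact quantum Fourier transform. The main tools are a recursive exact Fourier transform and a residue test, built from anticommuting operators, that needs no initialized qubit.

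**Index Terms:** quantum arithmetic, global entangling gates, ancilla-free circuits

## I. Introduction

Many quantum algorithms perform arithmetic on superpositions, and they pay for it in entangling operations and workspace. Ion traps can entangle many pairs of qubits with one global gate, which may change this price considerably.

As an example, take two factor registers and an empty target register of $m$ qubits. A multiplier acts as
$$|x\rangle|y\rangle|0^m\rangle\mapsto|x\rangle|y\rangle|xy \bmod 2^m\rangle .$$
More generally, for an integer polynomial $P$ and a tuple $x$ of operands, we want
$$U_P|x\rangle|0^m\rangle=|x\rangle|P(x)\bmod 2^m\rangle. \tag{1}$$
The semi-boolean polynomial encoder of Seidel et al. [1] realizes (1) with $O(m)$ GMS gates for addition, $O(m^2)$ for multiplication and $O(m^d)$ for degree $d$, using one ancilla. Our main result, Theorem 3, replaces all three bounds by $O(\log\log m)$ and removes the ancilla.

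The rest of this section reviews earlier work. Section II fixes the model, and Section III reduces arithmetic to shallow circuits of linear forms. Section IV constructs an in-place Fourier transform, which evaluates these circuits at constant cost. Section V removes the ancillas. Section VI discusses limitations, and Section VII concludes.

### A. Overview

The encoder of [1] extends Draper's Fourier arithmetic [2]. Kahanamoku-Meyer and Yao [3] later multiplied with $O(m^{1+\epsilon})$ gates and no ancillas, and Halpenny, Sireesh and Wallden [4] obtained in-place versions. Addition now has ancilla-free circuits of depth $O(\log m)$ [5], and shallow multipliers are known when ample workspace is available [6].

A layer of such gates costs $O(1)$ GMS gates. However, the top bit of a sum or product depends on $\Omega(m)$ input bits, so every circuit of bounded-arity gates has depth $\Omega(\log m)$. Translating such circuits layer by layer therefore cannot give our bound.

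Global gates with programmable couplings [7] implement Clifford operations at constant cost [8]. They also simulate constant-depth circuits with fan-out [9]. The results of Høyer and Špalek [10] and Takahashi and Tani [11] thus give constant-cost arithmetic with polynomially many clean ancillas. Takahashi and Tani also studied shallow circuits with mostly uninitialized ancillas [12], computing symmetric functions with logarithmically many clean ones. We know of no earlier ancilla-free multiplier with $o(\log m)$ global gates.

We use several known ideas.

- The classical circuits rest on dyadic carry lookahead [13] and Chinese remaindering [14].
- Computing a Fourier transform by phase estimation is due to Kitaev [15], and was parallelized by Cleve and Watrous [16]. Mosca and Zalka [17] made it exact by a random shift and amplitude amplification.
- Estimation in short windows appears in [18], and decoding from linearly many phase qubits in [19]. Recursing on logarithmic sizes was used for the OR function in [10].
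- Our handling of borrowed registers follows [20], [21]. Lemma 1 adapts the expansion of Boolean functions by counting modulo 2 and 3 [22].
- The operator $\Gamma$ in Section V is a Clifford loader [23].

The new steps are the exact constant-cost Fourier transform on nearly linear space, the residue test without clean qubits, and their combination inside the target register.

## II. Fundamentals

### A. Gates and ancillas

As in [1], a GMS gate is
$$\mathrm{GMS}(\chi)=\exp\Big(-\frac i2\sum_{j<l}\chi_{jl}X_jX_l\Big).$$
We allow arbitrary real couplings $\chi_{jl}$ and arbitrary single-qubit gates. The *cost* of a circuit is its number of GMS gates. All implementations are exact up to a global phase independent of the input.

Write $e(\theta)=\exp(2\pi i\theta)$. Logarithms are binary, $\log^{(j)}$ is the $j$-fold logarithm truncated below at 1, and $\log^*m$ is the least $j$ with $\log^{(j)}m=1$. We use two standard facts.

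**(F1)** If $q$ is a real polynomial of degree at most two in the qubit values, the diagonal gate $e(q)$ has cost 1. This follows by conjugating with Hadamard gates. In particular, $t\mapsto t\oplus Ax$ has cost 1 for every binary matrix $A$.

**(F2)** Circuits on disjoint qubits run in parallel at the maximum of their costs. In particular, a layer of disjoint gates on at most three qubits costs $O(1)$.

A *clean* ancilla starts and ends in $|0\rangle$. A *borrowed* ancilla may start in any state, and the circuit as a whole acts on it as the identity. A circuit *toggles* a function $f$ if it maps $|x\rangle|t\rangle$ to $|x\rangle|t\oplus f(x)\rangle$ for all $x$ and $t$.

### B. Linear semi-boolean gates

A *linear gate of width $b$* is a classical gate with any number of input bits $u_i$. It outputs the $b$ binary digits of
$$L(u)=\Big(a_0+\sum_i a_iu_i\Big)\bmod 2^b,\qquad a_i\in\mathbb Z .$$
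The *size* of a classical circuit is the total number of output bits of its gates. Wires are not counted.

An AND of $N\le2^h$ bits is the top digit of a linear gate of width $h+1$, applied to $2^h-N+\sum u_i$. Negated inputs and OR gates are handled in the same way.

Define the Fourier states
$$|f_u\rangle=\mathrm{QFT}_b|u\rangle=2^{-b/2}\sum_{t<2^b}e(ut/2^b)|t\rangle .$$
The encoder of [1], [2] evaluates a linear gate into $b$ clean qubits. It applies Hadamard gates, then the phase $e(L(u)t/2^b)$, then $\mathrm{QFT}_b^\dagger$. The phase is quadratic in the bits of $u$ and $t$, so all gates of a layer share one GMS gate. Computing a circuit, copying its output and uncomputing gives a third fact.

**(F3)** A circuit of linear gates with depth $D$ and size $S$ can be toggled using $S$ clean qubits, $O(D)$ GMS gates and $O(D)$ rounds of parallel Fourier transforms or their inverses. The transforms have the widths of the gates.

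### C. Table lookup

**Lemma 1.** *Every function $f$ of $s$ bits can be toggled at cost $O(1)$ with $2^{s+1}$ borrowed qubits.*

*Proof.* Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$. For $S\subseteq\{1,\dots,s\}$ put $\psi_S(x)=\omega^{\sum_{i\in S}x_i}$. These functions are the tensor products of the basis $(1,1),(1,\omega)$ of $\mathbb F_4^2$. Hence each output bit has an expansion $f_j=\sum_S c_{jS}\psi_S$ with $c_{jS}\in\mathbb F_4$.

For each $S$, borrow two qubits and read them as an element $g_S\in\mathbb F_4$. Multiplication by $\omega$ is a permutation matrix with eigenvalues $1,1,\zeta,\zeta^2$, where $\zeta=e(1/3)$. It is therefore conjugate to $\mathrm{diag}(1,\zeta)\otimes\mathrm{diag}(1,\zeta^2)$. By (F1) and (F2), the map $V:g_S\mapsto\psi_S(x)g_S$, for all $S$ at once, costs $O(1)$.

Apply $V^{-1}$, add 1 to every $g_S$, and apply $V$. This gives $W:g_S\mapsto g_S+\psi_S(x)$.

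Choose an additive map $\pi:\mathbb F_4\to\mathbb F_2$ with $\pi(1)=1$. Let $R$ add $\pi(\sum_S c_{jS}g_S)$ to the target bit $t_j$, which has cost 1 by (F1). Then $WRWR$ restores every $g_S$ and adds $f_j(x)$ to $t_j$. ∎

The input enters only through diagonal gates. Several such *table gates* can therefore run in parallel even when they share inputs.

## III. Arithmetic

The circuits in this section are classical.

### A. Addition

**Lemma 2.** *Let $\nu\ge2$ and let $w\ge\log(\nu+1)$ be an integer. A linear gate of width $r\le\nu$ with at most $\nu$ inputs can be replaced by a constant-depth circuit of linear gates of width $O(w)$ and total size $O(r+(r/w)\log^2\nu)$.*

*Proof.* If $r\le w$, keep the gate. Otherwise reduce its coefficients modulo $2^r$ and split them into $J=\lceil r/w\rceil$ digits in base $2^w$.

The $j$-th digits define a linear form with values below $2^{2w}$. One gate computes this form as $A_j+2^wB_{j+1}$, with $0\le A_j,B_{j+1}<2^w$. Setting $B_0=0$, the required value is
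$$\sum_{j<J}2^{wj}(A_j+B_j)\bmod2^r .$$

Gates of width $w+1$ give the bits $g_j=[A_j+B_j\ge2^w]$ and $p_j=[A_j+B_j+1\ge2^w]$. For each dyadic interval $I\subseteq[0,J)$, compute
$$g_I=\bigvee_{i\in I}\Big(g_i\wedge\bigwedge_{l\in I,\ l>i}p_l\Big).$$
The carry into block $j$ is
$$\kappa_j=\bigvee_I\Big(g_I\wedge\bigwedge_{\max I<l<j}p_l\Big),$$
where $I$ runs over a partition of $[0,j)$ into $O(\log 2J)$ dyadic intervals. These formulas use four layers with $O(J\log2J)$ AND and OR gates, each of width $O(\log\nu)$. A last layer computes $A_j+B_j+\kappa_j\bmod2^w$. ∎

### B. Multiplication and polynomials

**Lemma 3.** *Let $\rho_1,\dots,\rho_N\in[0,Q)$ be fixed integers. Suppose the input bits $z_l$ satisfy $V:=(\sum_l\rho_lz_l)\bmod Q<Q/2$. Then $V\bmod2^r$ is computed by a linear gate of width $O(\log2N)$ followed by one of width $r$.*

*Proof.* Write $\sum_l\rho_lz_l=qQ+V$, so that $0\le q\le N$. Take the least $h$ with $2^h\ge2N$. Then
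$$2^hq\le\sum_l\lceil2^h\rho_l/Q\rceil z_l<2^hq+2^{h-1}+N\le2^h(q+1).$$
The leading digits of the middle sum are thus the digits of $q$. The second gate computes $\sum_l\rho_lz_l-qQ$. ∎

An *operand* is an integer each of whose binary digits is zero or the value of an input qubit. One qubit may supply several digits. Only the lowest $m$ digits affect (1).

From now on, $P$ has degree at most $d\ge1$ and a fixed number of variables. Implied constants may depend on these two numbers, but not on the coefficients. Put
$$\lambda(b)=c_0\lceil\log2b\rceil^2,$$
where $c_0$ is a sufficiently large absolute constant. Let $\lambda_k$ be the $k$-fold iterate, with $\lambda_0(b)=b$.

**Lemma 4.** *The function $P(x)\bmod2^m$ has the following circuits.*

*(a) For every $k\ge1$, one of depth $O(k)$ and size $2^{O(k)}m$, made of linear gates of width at most $2m$ and table gates with at most $2\lambda_k(m)$ inputs.*

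*(b) One of depth $O(1)$ and size $O(m\log m)$, made of linear gates of width $O(\log m)$.*

*Proof.* The polynomial needs $O(1)$ multiplications modulo $2^m$ and one final linear gate. It therefore suffices to multiply two $\ell$-bit integers $x$ and $y$.

By Chebyshev's estimates, there are $O(\ell/\log\ell)$ primes $p=O(\ell)$ whose product $Q$ exceeds $2^{2\ell+1}$. For each of them, linear gates of width $O(\log\ell)$ compute the integers
$$X_p=\sum_i(2^i\bmod p)x_i,\qquad Y_p=\sum_i(2^i\bmod p)y_i .$$
Suppose the products $X_pY_p$ have been formed. They have $O(\ell)$ bits in total. By the Chinese remainder theorem, $xy$ is congruent modulo $Q$ to a fixed integer linear combination of these bits. Since $xy<Q/2$, Lemma 3 recovers $xy$.

A circuit of constant depth and size $O(\ell)$ thus reduces the problem to parallel multiplications of $O(\log\ell)$-bit operands, with total length $O(\ell)$.

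For (a), apply this reduction $k$ times, stopping early for operands shorter than a suitable constant. The total length grows by a constant factor each time. The remaining operands have at most $\lambda_k(m)$ bits and are multiplied by tables.

For (b), apply the reduction once. Form each small product from $O(\log^2m)$ AND gates and one linear gate. Then replace the $O(1)$ wide gates using Lemma 2 with $w=\Theta(\log m)$. ∎

### C. Signed and floating-point numbers

In the encodings of [1], a signed integer is a residue modulo a power of two. Extending it to $m$ digits repeats its sign bit, which our definition of an operand permits.

A floating-point number in [1] has a quantum mantissa and a classical exponent. Under the conditions on exponents imposed there, the mantissa of the result is an integer polynomial in the input mantissas, reduced modulo $2^m$. All our results therefore apply to both formats.

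## IV. In-place operations

By (F3), the remaining task is an exact in-place Fourier transform.

### A. The Fourier transform from an estimator

Let $M=2^b$. Call a linear gate *short* if it has $O(b)$ inputs and width $O(b)$. A zero test on $O(b)$ qubits is a short gate.

In-place addition or subtraction of $b$-bit registers takes two toggles of short gates. To subtract $s$ from $t$, write $t-s$ into a clean register, erase $t$ by toggling $(t-s)+s$, and swap. If a register $F$ holds $|f_u\rangle$, this subtraction acts as
$$|s\rangle|f_u\rangle\mapsto e(us/M)|s\rangle|f_u\rangle. \tag{2}$$

An *estimator* is a circuit on $F$, a $b$-qubit register $R$, and $O(b)$ further qubits that start at zero. It must have two properties.

- It is block diagonal in the basis $|f_u\rangle_F|r\rangle_R$.
- It writes a $b$-bit guess $g$ for $v=(u+r)\bmod M$. The probability that $g=v$ depends only on $v$, and its average over $v$ is at least $1/2$.

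**Lemma 5.** *$\mathrm{QFT}_b$ can be implemented exactly with $O(1)$ uses of an estimator or its inverse, $O(1)$ toggles of short gates, $O(1)$ further GMS gates and $O(b)$ clean qubits.*

*Proof.* Suppose $F$ holds $|f_u\rangle$. Put $R$ in uniform superposition, run the estimator, and write $z=(g-r)\bmod M$ into a new register. Since $u+r$ is uniform, the probability $a\ge1/2$ that $z=u$ is independent of $u$.

Rotate one more qubit so that it equals 1 with probability $1/(4a)$. Call the whole circuit $A$. Call an outcome *good* if $z=u$ and the extra qubit is 1. Its probability is exactly $1/4$.

To flip the sign of good outcomes, put a clean register $T$ in uniform superposition. Apply (2) with $s=T$, followed by the phase $e(-zT/M)$. Now $T$ holds $|f_{u-z}\rangle$. Hadamard gates send this state to $|0\rangle$ if $z=u$, and to a state orthogonal to $|0\rangle$ otherwise. Flip the sign when $T=0$ and the extra qubit is 1, then undo the preparation of $T$. Denote this operation by $S_{\rm good}$.

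Let $S_0$ flip the sign of the all-zero state of the $O(b)$ work qubits of $A$. Ancillas that subroutines restore need not be included. One round of amplitude amplification [24],
$$B=AS_0A^{-1}S_{\rm good}A,$$
produces $z=u$ with certainty, because $\sin(3\cdot\pi/6)=1$.

Copy $z$ and apply $B^{-1}$. The result is $|f_u\rangle|u\rangle$, with no phase depending on $u$. The phase $e(-ut/M)$ and Hadamard gates reset $F$ to zero. After a swap we have implemented $|f_u\rangle\mapsto|u\rangle$. The inverse circuit is $\mathrm{QFT}_b$. ∎

### B. Recursive construction

**Lemma 6.** *There is a constant $C$ such that, for all $k\ge0$ and $b\ge1$, $\mathrm{QFT}_b$ has a circuit of cost at most $C^{k+1}$ with at most $C^{k+1}b$ clean and $C^{k+1}b\,2^{C\lambda_k(b)}$ borrowed qubits.*

*Proof.* We use induction on $k$ and apply Lemma 5.

*The case $k=0$.* Lemma 1 toggles short gates at constant cost with $2^{O(b)}$ borrowed qubits. It remains to give an estimator.

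Put $J=10(b+1)$ qubits $s_j$ in uniform superposition. For parameters $a_j\in\mathbb Z_M$ and $\beta_j\in[0,1)$, compute $\sum_j a_js_j\bmod M$, apply (2), and uncompute. One quadratic phase involving $R$ then produces
$$\bigotimes_j\frac{|0\rangle+e(\theta_j(v))|1\rangle}{\sqrt2},\qquad\theta_j(v)=\frac{a_jv}M+\beta_j .$$
Apply Hadamard gates, and let $P_v$ be the resulting distribution in the computational basis. Use a table gate to write the maximum-likelihood guess for $v$.

The error probability is at most
$$\sum_{v'\ne v}\sum_y\sqrt{P_v(y)P_{v'}(y)}=\sum_{v'\ne v}\prod_jB_j .$$
Here, with $\theta=\theta_j(v)$ and $\theta'=\theta_j(v')$,
$$B_j=|\cos\pi\theta\cos\pi\theta'|+|\sin\pi\theta\sin\pi\theta'|=\max_\pm|\cos\pi(\theta\pm\theta')| .$$

Choose all parameters independently and uniformly. Modulo 1, the difference $\theta-\theta'$ is uniform on a nontrivial finite subgroup of order a power of two. It therefore lies in $[1/4,3/4]$ with probability at least $1/2$. The sum $\theta+\theta'$ is uniform modulo 1 and independent of the difference. Hence
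$$\mathbb E B_j\le1-\tfrac14(1-2^{-1/2})<0.93 .$$
Since $0.93^{10}<1/2$, some fixed choice of parameters has average error at most $M\cdot0.93^J\le1/2$.

*The step from $k$ to $k+1$.* Apply Lemma 2 with $\nu=O(b)$ and $w=\lceil\log(\nu+1)\rceil^2$. Each short gate becomes a constant-depth circuit of size $O(b)$, with widths at most $\lambda(b)$. We evaluate it by (F3).

For the estimator, use (2) and (F1) to prepare two copies of $|f_v\rangle$. Let $\Delta$ be the least power of two with $\Delta\ge6b$, and put $h=2\log\Delta$.

For each $j=0,h,2h,\ldots$ below $b$, take the window of $\ell=\min(2h,b-j)$ qubits starting at weight $2^j$. Take successive windows from alternate copies, so that they are disjoint. A window holds
$$2^{-\ell/2}\sum_{\tau<2^\ell}e(\phi\tau)|\tau\rangle,\qquad\phi=\frac{v\bmod2^{b-j}}{2^{b-j}} .$$
Apply $\mathrm{QFT}_\ell^\dagger$ to every window. Use its leading $\min(h,\ell)$ digits as the guesses for $v_{b-j-1},v_{b-j-2},\dots$.

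If $\ell=b-j$, the window gives the exact answer. Otherwise write $\lfloor2^{2h}\phi\rfloor=2^h\alpha+\beta$ with $0\le\beta<2^h$. Then $\alpha$ consists of the desired digits, and $\beta$ is uniform when $v$ is.

By the phase estimation bound [25, Sec. 5.2.1], the outcome has cyclic distance more than $\Delta$ from $2^h\alpha+\beta$ with probability at most $1/(2(\Delta-1))$. If it is within that distance, its leading digits are correct unless $\beta<\Delta$ or $\beta\ge2^h-\Delta$. The latter event has probability $2/\Delta$. Each window thus fails with probability at most $3/\Delta$, and the total failure probability is at most $1/2$.

Altogether, $\mathrm{QFT}_b$ uses $O(1)$ GMS gates, $O(b)$ clean qubits and $O(1)$ rounds of parallel Fourier transforms. In each round the widths are at most $\lambda(b)$ and sum to $O(b)$. Apply the induction hypothesis to these transforms. Since $\lambda_k$ is nondecreasing, the claimed bounds follow for sufficiently large $C$. ∎

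### C. Arithmetic at constant cost

**Theorem 1.** *Both $\mathrm{QFT}_m$ and the toggle of $P(x)\bmod2^m$ have exact circuits with either of the following bounds.*

*(a) For any fixed $j$: cost $O(1)$, with $O(m)$ clean and $O(m\log^{(j)}m)$ borrowed qubits.*

*(b) Cost $2^{O(\log^*m)}$, with $2^{O(\log^*m)}m$ ancillas.*

*Proof.* Evaluate the circuit of Lemma 4(a) as in (F3), using Lemma 6 for the transforms and Lemma 1 for the tables. This costs $2^{O(k)}$ and uses $2^{O(k)}m$ clean and $2^{O(k+\lambda_k(2m))}m$ borrowed qubits. Lemma 6 gives the same bounds for $\mathrm{QFT}_m$.

For large $b$ we have $\lambda_2(b)\le\log b$. Hence there is a constant $b_0$ such that, for all $i$,
$$\lambda_{2i}(2m)\le\max\{\log^{(i)}(2m),\,b_0\}.$$
Taking $k=2(j+2)$ proves (a). Taking $k=2\log^*(2m)$ proves (b). ∎

The same bounds hold for the in-place operations $z\mapsto z+P(x)$ and $z\mapsto az$ modulo $2^m$, where $a$ is an odd constant. Toggle the result into a clean register, erase $z$ by toggling the inverse map, and swap.

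## V. Performance

To remove the ancillas, we use the unfilled part of the target as clean workspace and borrow the filled part. Eventually too few clean qubits remain, so we first need a circuit that works without any.

### A. Evaluation with borrowed qubits only

We use the following result of Nie, Tang, Sun and Zi [5, Theorem 1]. The map $(a,b)\mapsto(a,a+b\bmod2^r)$ has an exact ancilla-free circuit of X, CNOT and Toffoli gates with depth $O(\log r)$. By (F2), its cost is $O(\log r)$.

**Theorem 2.** *The function $P(x)\bmod2^m$ can be toggled at cost $O(\log\log m)$ with $m(\log m)^{O(1)}$ borrowed qubits and no clean qubits.*

*Proof.* Call a function with $m(\log m)^{O(1)}$ output bits *cheap* if it can be toggled within these bounds. The operand digits are cheap by (F1), and so is any concatenation of two cheap functions.

By Lemma 4(b), it suffices to prove the following closure property. If $f=(f_1,\dots,f_N)$ is cheap, then so is a layer of $m(\log m)^{O(1)}$ linear gates of width $r=O(\log m)$ applied to $f$. We may pad the gates to a common width. We use closure only a constant number of times, so all implied constants stay bounded.

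*Step 1: rotations by linear forms.* For each $i$, borrow two $r$-qubit registers $c_i$ and $g_i$. Let $\sigma_i$ be the lowest bit of $g_i$. Perform the following operations for all $i$ in parallel:

1. Complement $c_i$ if $\sigma_i=1$.
2. Subtract $g_i$ from $c_i$.
3. Toggle $f_i$ into $\sigma_i$.
4. Add $g_i$ to $c_i$.
5. Toggle $f_i$ into $\sigma_i$.
6. Complement $c_i$ if $\sigma_i=1$.

Operations 2–5 add $(-1)^{\sigma_i}f_i$ to $c_i$. Complementation is the map $c\mapsto-1-c$, so operations 1 and 6 correct the sign. The whole circuit $\mathcal I$ restores $g_i$ and maps $c_i$ to $c_i'=(c_i+f_i)\bmod2^r$. It costs two toggles of $f$ plus $O(\log 2r)$.

For a gate with coefficients $a_i\in[0,2^r)$, define the integer
$$L=a_0+\sum_i a_i(c_i'-c_i).$$
It depends on $x$ and on the initial counters $c=(c_i)$, and satisfies
$$L\equiv a_0+\sum_i a_if_i\pmod{2^r},\qquad|L|<(N+1)4^r. \tag{3}$$

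We can rotate any further qubit about the $Z$ axis by any real affine function of $L$. Apply $\mathcal I$, a quadratic phase for the terms in $c'$, then $\mathcal I^{-1}$, and a quadratic phase for the remaining terms. These same four operations serve any number of qubits and all gates of the layer.

*Step 2: an exact residue test.* Fix an integer $p\ge2$ and a residue $\alpha$. We show how to toggle $[L\equiv\alpha\pmod p]$. Borrow $p$ qubits and define
$$\gamma_j=Z_0\cdots Z_{j-1}X_j,\qquad\gamma_j'=Z_0\cdots Z_{j-1}Y_j,\qquad\Gamma=\frac1{\sqrt p}\sum_{j=0}^{p-1}\gamma_j .$$
The $2p$ operators $\gamma_j,\gamma_j'$ square to the identity and anticommute pairwise. Hence $\Gamma$ is a Hermitian unitary.

We can implement $\Gamma$ as $U\gamma_0U^\dagger$ at cost $O(\log p)$. For $a<b$, conjugation by $\exp(\theta\gamma_b\gamma_a/2)$ sends $\gamma_a$ to $\cos\theta\,\gamma_a+\sin\theta\,\gamma_b$. It fixes every $\gamma_j$ with $j\ne a,b$.

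Repeatedly halve the index interval $[0,p)$, keeping the coefficient $\sqrt{|I|/p}$ on the first index of each interval $I$. Each split takes one such rotation. Its generator is a Pauli string supported inside the interval being split, so it costs $O(1)$ by a parity computation. The rotations of one round have disjoint supports, and $\lceil\log p\rceil$ rounds give $U$. A controlled $\Gamma$ needs only a CNOT in place of $\gamma_0=X_0$.

Step 1 implements
$$D=\prod_j\exp(-i\phi_jZ_j/2),\qquad\phi_j=\frac{2\pi j(L-\alpha)}p .$$
For fixed $x$ and $c$, put
$$\Gamma'=D\Gamma D^\dagger=\frac1{\sqrt p}\sum_j(\cos\phi_j\,\gamma_j+\sin\phi_j\,\gamma_j').$$
If $L\equiv\alpha\pmod p$, then $\Gamma'=\Gamma$. Otherwise
$$\Gamma\Gamma'+\Gamma'\Gamma=\frac2p\sum_j\cos\phi_j=0 .$$
Thus, for a control bit $t$,
$$(\Gamma^t\Gamma')^2=(-1)^{t\,[L\not\equiv\alpha\ (\mathrm{mod}\ p)]}\,\mathbb 1. \tag{4}$$
The right side is a scalar, so the initial state of the $p$ borrowed qubits is irrelevant. Conjugating (4) by a Hadamard gate on $t$, and then flipping $t$, toggles the desired indicator.

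All tests run in parallel on separate borrowed qubits and share the calls to $\mathcal I$. For moduli $p\le(\log m)^{O(1)}$, they cost $O(1)$ toggles of $f$ plus $O(\log\log m)$. The indicators of all residues of all the forms $L$, for polylogarithmically many such moduli, are therefore a cheap function of $(x,c)$.

*Step 3: gates of width $r=O(\log\log m)$.* Take $p=2^r$. By (3), the output digits of a gate are $\mathbb F_2$-linear functions of its $p$ residue indicators.

Let $W$ toggle the indicators into borrowed qubits. Let $R$ add the corresponding parities of those qubits to the target. As in Lemma 1, $WRWR$ toggles the digits. This proves closure for these narrow gates.

*Step 4: gates of width $r=O(\log m)$.* By (3), there is an integer $\ell=O(\log m)$ with $\ell\ge r$ and
$$0<V:=L+2^\ell<2^{\ell+1}.$$
Choose primes $p=O(\ell)$ with product $Q\ge2^{\ell+2}$. By Step 2, the $O(\ell^2)$ indicators $z_{p,\alpha}=[V\equiv\alpha\pmod p]$ are cheap as functions of $(x,c)$.

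Let $\rho_{p,\alpha}\in[0,Q)$ be congruent to $\alpha$ modulo $p$ and to zero modulo the other primes. Then
$$\sum_{p,\alpha}\rho_{p,\alpha}z_{p,\alpha}\equiv V\pmod Q .$$
Apply Lemma 3, followed by Lemma 2 with $\nu=O(\ell^2)$ and $w=\Theta(\log\ell)$. This computes $V\bmod2^r$ by a constant-depth circuit of polylogarithmic size, with gates of width $O(\log\log m)$.

Step 3 applies to each layer of this circuit, with $c$ treated as an additional input and with fresh borrowed qubits. By (3), the result $V\bmod2^r$ is the required gate output and does not depend on $c$. The counters are restored, so they are valid borrowed qubits. ∎

### B. Workspace inside the target register

The next lemma trades GMS gates for clean qubits.

**Lemma 7.** *Let $K\ge2$, $\mu\ge K^3$ and $h=\lceil\mu/K\rceil$. Any prescribed subset of the bits of $P(x)\bmod2^\mu$ can be toggled using $K^{O(1)}$ toggles of polynomials of degree at most $d$ on $O(h)$ bits. The circuit needs $K^{O(1)}$ further GMS gates and $O(h)$ further clean qubits.*

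*Proof.* Reduce the coefficients and operands modulo $2^{Kh}$, and write each as $K$ digits in base $2^h$. Expanding $P$ gives $T=K^{O(1)}$ terms. Each term is a power of $2^h$ times a product of one coefficient digit and at most $d$ operand digits. Such a product has at most $(d+1)h$ bits.

Let $\sigma_j$ be the sum of the product digits that fall in column $j$. Define
$$\kappa_0=0,\qquad\kappa_{j+1}=\lfloor(\sigma_j+\kappa_j)/2^h\rfloor .$$
By induction, $\kappa_j\le T$. Digit $j$ of the result is $(\sigma_j+\kappa_j)\bmod2^h$.

Process the columns in increasing order, using a clean accumulator of $h+O(\log K)$ qubits. First load $\kappa_j$. For each contributing term, compute its product, add the relevant digit to the accumulator, and uncompute the product. Copy out $\kappa_{j+1}$, toggle the requested result bits, and undo the accumulation.

Finally, erase the carries in reverse order by repeating these calculations without toggling result bits. The carries occupy $O(K\log K)=O(h)$ qubits. ∎

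Suppose $m/(\log m)^{O(1)}\le\mu\le m$ and $m$ is large. Lemma 7 gives two ways of toggling any subset of the bits of $P(x)\bmod2^\mu$.

**(S1)** *For any fixed $\epsilon>0$: cost $2^{O(\log^*m)}$, with $\epsilon\mu$ clean qubits and no others.* Use Theorem 1(b) with all ancillas clean, and choose $K=2^{O(\log^*m)}$ large enough.

**(S2)** *Cost $O(1)$, with $\mu/2$ clean and $O(\mu\log\log m)$ borrowed qubits.* Use Theorem 1(a) with $j=2$, and choose a sufficiently large constant $K$.

### C. Complexity analysis

**Theorem 3.** *For every integer polynomial $P$ of fixed degree in a fixed number of variables, the map (1) has an exact circuit with $O(\log\log m)$ GMS gates. It uses no qubits other than the operands and the $m$-qubit target.*

*Proof.* For bounded $m$, only boundedly many qubits matter, and general ancilla-free synthesis has bounded cost. Assume therefore that $m$ is large.

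We fill the target from the top. At each stage its lowest $\mu$ qubits are zero, and the other $m-\mu$ hold their final values. Initially $\mu=m$. The missing digits are those of $P(x)\bmod2^\mu$.

A *halving stage* writes positions $\lceil\mu/2\rceil,\dots,\mu-1$. It uses the lower $\lceil\mu/2\rceil$ positions as clean workspace and returns them to zero. Let $\eta$ be a constant larger than the exponent of the logarithm in Theorem 2. We proceed in three phases.

1. While $\mu>m/(\log\log m)^2$, perform halving stages by (S1) with $\epsilon=1/2$. There are $O(\log\log\log m)$ such stages. Their total cost is $2^{O(\log^*m)}\log\log\log m=o(\log\log m)$.

2. While $\mu>m/(\log m)^\eta$, perform halving stages by (S2). Each needs $O(m/\log\log m)$ borrowed qubits, which we take from the finished part of the target. That part has at least $m/2$ qubits. There are $O(\log\log m)$ stages, each of constant cost.

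3. Write all remaining $\mu$ digits by Theorem 2. This costs $O(\log\log m)$. By the choice of $\eta$, it needs at most $m/2$ borrowed qubits, which the finished part again supplies.

The borrowed qubits may be entangled with the operands. This causes no problem, because each subroutine acts on them as the identity. Adding the three costs proves the theorem. ∎

Table I summarizes the bounds. The rows from [3] and [5] translate elementary gates into GMS gates by (F2).

**Table I.** Cost of arithmetic with an $m$-qubit target. Here $d$, $j$ and $\epsilon$ are fixed.

| Operation | Reference | GMS gates | Clean ancillas | Borrowed ancillas |
|---|---|---|---|---|
| Addition | [1] | $O(m)$ | at most 1 | 0 |
| Multiplication | [1] | $O(m^2)$ | 1 | 0 |
| Degree $d$ | [1] | $O(m^d)$ | 1 | 0 |
| Addition | [5] | $O(\log m)$ | 0 | 0 |
| Multiplication | [3] | $O(m^{1+\epsilon})$ | 0 | 0 |
| Multiplication | [9]–[11] | $O(1)$ | $m^{O(1)}$ | 0 |
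| Degree $d$, QFT | Theorem 1(a) | $O(1)$ | $O(m)$ | $O(m\log^{(j)}m)$ |
| Degree $d$ | (S1) | $2^{O(\log^*m)}$ | $\epsilon m$ | 0 |
| Degree $d$ | Theorem 2 | $O(\log\log m)$ | 0 | $m(\log m)^{O(1)}$ |
| **Degree $d$** | **Theorem 3** | $O(\log\log m)$ | **0** | **0** |

## VI. Critical points

The bounds of [1] also hold for uniform GMS gates, which apply one common coupling to a chosen subset of qubits. Ours need programmable couplings, and this is unavoidable.

To see why, consider the cut between an $n$-qubit operand $x$ and all other qubits. Up to operations on either side, a uniform gate is $\exp(-i\chi S_1S_2/2)$. Here $S_1$ and $S_2$ are the sums of the participating $X$ operators on the two sides. Since $S_1$ has at most $n+1$ eigenvalues, the gate multiplies the Schmidt rank by at most $n+1$. Multiplying a uniform superposition of $x$ by $y=1$, with $m\ge n$, creates Schmidt rank $2^n$. At least $n/\log(n+1)$ uniform gates are therefore needed, whatever the number of ancillas.

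Our results are asymptotic gate counts with large constants. They do not bound pulse duration, and we claim no advantage at present register sizes. Like the encoder of [1], the circuits use exponentially small angles. We have not analyzed the classical cost of computing their parameters.

Theorem 3 relies on an initially zero target, which is the out-of-place setting of [1]. It does not cover ancilla-free accumulation into an arbitrary target, as treated in [3] and [5]. We also have no superconstant lower bound for programmable gates, so constant cost without ancillas remains possible.

## VII. Conclusions

Addition, multiplication and all fixed-degree polynomial evaluations can be performed exactly with $O(\log\log m)$ programmable GMS gates and no ancillas. This lowers the $O(m^d)$ bound of the semi-boolean polynomial encoder to below the depth attainable by any circuit of bounded-arity gates. With nearly linear workspace, a constant number of global gates suffices for both arithmetic and the exact Fourier transform.

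## References

[1] R. Seidel, N. Tcholtchev, S. Bock, C. K.-U. Becker and M. Hauswirth, "Efficient floating point arithmetic for quantum computers," arXiv:2112.10537, 2021.

[2] T. G. Draper, "Addition on a quantum computer," arXiv:quant-ph/0008033, 2000.

[3] G. D. Kahanamoku-Meyer and N. Y. Yao, "Fast quantum integer multiplication with zero ancillas," arXiv:2403.18006, 2024.

[4] D. Halpenny, A. Sireesh and P. Wallden, "Fast, in-place, and ancilla-free quantum algorithms for integer multiplication and inversion," arXiv:2611.26605, 2026.

[5] J. Nie, J. Tang, X. Sun and W. Zi, "Ancilla-free optimal quantum adder," arXiv:2610.34446, 2026.

[6] F. Sun and A. Borissov, "A logarithmic-depth quantum multiplier," arXiv:2604.09847, 2026.

[7] N. Grzesiak et al., "Efficient arbitrary simultaneously entangling gates on a trapped-ion quantum computer," *Nature Communications* 11, 2020.

[8] S. Bravyi, D. Maslov and Y. Nam, "Constant-cost implementations of Clifford operations and multiply controlled gates using global interactions," *Physical Review Letters* 129, 230501, 2022.

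[9] J. Allcock, J. Bao, J. F. Doriguello, A. Luongo and M. Santha, "Constant-depth circuits for Boolean functions and quantum memory devices using multi-qubit gates," *Quantum* 8, 1530, 2024.

[10] P. Høyer and R. Špalek, "Quantum fan-out is powerful," *Theory of Computing* 1, 2005.

[11] Y. Takahashi and S. Tani, "Collapse of the hierarchy of constant-depth exact quantum circuits," *Computational Complexity* 25, 2016.

[12] Y. Takahashi and S. Tani, "Power of uninitialized qubits in shallow quantum circuits," arXiv:1608.07020, 2016.

[13] A. K. Chandra, S. Fortune and R. Lipton, "Unbounded fan-in circuits and associative functions," *Journal of Computer and System Sciences* 30, 1985.

[14] W. Hesse, E. Allender and D. A. M. Barrington, "Uniform constant-depth threshold circuits for division and iterated multiplication," *Journal of Computer and System Sciences* 65, 2002.

[15] A. Yu. Kitaev, "Quantum measurements and the Abelian stabilizer problem," arXiv:quant-ph/9511026, 1995.

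[16] R. Cleve and J. Watrous, "Fast parallel circuits for the quantum Fourier transform," *Proc. FOCS*, 2000.

[17] M. Mosca and C. Zalka, "Exact quantum Fourier transforms and discrete logarithm algorithms," arXiv:quant-ph/0301093, 2003.

[18] G. D. Kahanamoku-Meyer, J. Blue, T. Bergamaschi, C. Gidney and I. L. Chuang, "A log-depth in-place quantum Fourier transform that rarely needs ancillas," arXiv:2505.00701, 2025.

[19] M. Ettinger and P. Høyer, "On quantum algorithms for noncommutative hidden subgroups," *Advances in Applied Mathematics* 25, 2000.

[20] M. Ben-Or and R. Cleve, "Computing algebraic formulas using a constant number of registers," *SIAM Journal on Computing* 21, 1992.

[21] C. Gidney, "Factoring with n+2 clean qubits and n−1 dirty qubits," arXiv:1706.07884, 2017.

[22] D. A. M. Barrington, H. Straubing and D. Thérien, "Non-uniform automata over groups," *Information and Computation* 89, 1990.

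[23] I. Kerenidis and A. Prakash, "Quantum machine learning with subspace states," arXiv:2202.00054, 2022.

[24] G. Brassard, P. Høyer, M. Mosca and A. Tapp, "Quantum amplitude amplification and estimation," arXiv:quant-ph/0005055, 2000.

[25] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information*, Cambridge University Press, 2000.
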